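\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\Br}{\mathrm{P}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cst}{\mathrm{r}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\apd}{\mathrm{apd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\glue}{\mathrm{glue}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\eps}{\varepsilon}

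\title{Parametricity and Higher Inductive Types\\ without Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the cubical set model of Bezem, Coquand and Huber has higher inductive types. This model uses exactly the cubes of internal parametricity. They have no diagonals, and diagonals have been regarded as essential for higher inductive types. We obtain pushouts and a family of infinitary recursive higher inductive types, hence truncations, quotients and localizations at arbitrary small families of maps. These type formers commute strictly with substitution and preserve each universe. The metatheory is constructive.

The proof rests on a description of Kan structure by parametricity. Free Boolean algebras form a second interval inside cubical sets. A type is Kan precisely when it is fibrant for this interval and its parametricity relations are equivalences.
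\end{abstract}

\tableofcontents

\section{Overview}

\subsection{Cubical models and higher inductive types}

Homotopy type theory \cite{hottbook} extends Martin-L\"of type theory in two ways. Univalence identifies equivalent types. Higher inductive types are generated by points and paths, and they supply spheres, quotients and truncations. A model has to account for both.

The first constructive model of univalence is due to Bezem, Coquand and Huber \cite{bch14,bch19}. We call it the BCH model. Its elements are cubes depending on finitely many names. A name can be renamed, or replaced by $0$ or $1$, but two names can never be identified. In other words the cubes have no diagonals.

Constructive models of higher inductive types with parameters came after a move to cubes with diagonals \cite{cchm,chm,ch19,abcfhl}. The suspension of a type $A$ shows why. It should contain a meridian for each $a:A$ and each name $s$, and there are two obvious ways to arrange this.
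\begin{itemize}
\item We can allow $a$ and the context to depend on $s$. Then the eliminator has to take a path which already depends on $s$, and evaluate it at $s$. This is a diagonal.
\item We can require $s$ to be fresh. But a map of contexts can send a cube depending on $s$ to a cube which does not. So suspension no longer commutes with substitution.
\end{itemize}
Freely added box fillers meet the same dilemma. In \cite[Section 1.2]{accrs} diagonals are described as ``apparently essential for interpreting higher inductive types''. The general semantics of Lumsdaine and Shulman \cite{ls} is classical, and does not make universes closed under parametrized higher inductive types. We know of no earlier construction of suspensions in the BCH model which commutes with substitution and preserves universes.

\subsection{Parametricity and Kan structure}

The cubes without diagonals are the ones that parametricity leads to. Moeneclaey \cite{moeneclaey} showed that iterating external parametricity produces semi-cubical types. Internal parametricity adds degeneracies and symmetries, and its models are built on the cubes of the BCH model or on their unary variant \cite{bcm,ch21,acks}. Moeneclaey conjectured that Kan cubical types are related to univalence as cubical types are to internal parametricity. He hoped that this would derive the Kan condition from the notion of equivalence, and give a way to build univalent models. Higher observational type theory pursues a similar goal on the same cubes \cite{shulman}.

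So it matters whether these cubes can carry higher inductive types. We show that they can, and we get there by deriving the Kan condition from the notion of equivalence.

The idea that univalence is parametricity restricted to equivalences appears in \cite{tts,shulman}, and in the bridge-discrete types of Cavallo and Harper \cite{ch21}. It needs a prior notion of equivalence. Cavallo and Harper get one from a second sort of names. We find one inside BCH cubical sets, by using the free Boolean algebra on the names as an interval. So there are two kinds of lines in the same model:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Along a fresh name & Along the Boolean interval\\
\hline
A line is called & a bridge & a homotopy\\
Diagonals and connections & no & yes\\
A type with fillers is called & Kan & fibrant\\
\hline
\end{tabular}
\end{center}
Intervals other than the representable one were used by Cisinski \cite{cisinski}, and recently by Cavallo and Sattler to interpret reversals \cite{cs26}.

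For the Boolean interval we can build higher inductive types by the method of Coquand, Huber and M\"ortberg \cite{chm}, in the form given by Swan \cite{swanW}. The types obtained in this way have no constructor for filling boxes along a name. The main point of this paper is that they are Kan anyway.

\subsection{Content of this paper}

\begin{itemize}
\item In Section \ref{secKan} we compare the two kinds of lines. We prove that a type is Kan if and only if it is fibrant and its relations of bridges are equivalences (Theorem \ref{thmKan}).
\item In Section \ref{secFree} we recall how to add operations freely to a type. We observe that the bridges in the resulting type have an induction principle of their own.
\item In Section \ref{secHIT} we use this principle to prove that such free types are Kan (Theorem \ref{thmFree}). Then we deduce our main result: the BCH model has pushouts and recursive higher inductive types, stable under substitution and preserving universes (Theorem \ref{thmMain}).
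\end{itemize}

\begin{remark}
\label{remNatural}
As in \cite{bch19,chm}, we work in a constructive set theory with universes and inductive definitions. Being Kan, being fibrant and being an equivalence always refer to chosen structure, and our proofs are constructions of such structure. Each construction is either a term of the internal language of cubical sets, or a formula on elements which uses only the given data over restrictions of a cube of the context. So each commutes strictly with maps of contexts. We will not repeat this.
\end{remark}

\section{Kan structure from equivalences}
\label{secKan}

\subsection{Cubical sets and bridges}

Let $S$ and $T$ be finite sets of names. A \emph{substitution} $\alpha:S\to T$ is a function $S\to T\sqcup\{0,1\}$ which never sends two names to the same name. We write $\alpha\beta$ for $\alpha$ followed by $\beta$, and $[b/n]$ for the substitution replacing $n$ by $b$. A \emph{cubical set} $\Gamma$ consists of sets $\Gamma(S)$ with functorial restrictions $\gamma\mapsto\gamma\alpha$. We call $S$ a \emph{stage}.

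Cubical sets form a model of extensional type theory, whose language we use freely. A type $X$ in context $\Gamma$ consists of sets $X(S,\gamma)$ with restrictions. A function at stage $S$ is a natural family of functions indexed by the substitutions out of $S$. The symbol $=$ always means strict equality. Dependent products and sums are written $(x:X)\to Y$ and $(x:X)\times Y$.

\begin{definition}
Let $S+s$ be $S$ with a fresh name $s$. The \emph{bridges} in a context $\Gamma$, and in a type $X$ over it, are:
\begin{eqnarray}
\Br\Gamma(S) &=& \Gamma(S+s)\\
\Br X(S,\gamma) &=& X(S+s,\gamma)
\end{eqnarray}
Restriction along $\alpha$ is given by $\alpha+s$. So $\Br X$ is a type in context $\Br\Gamma$.

For $\eps=0,1$ the end $w[\eps/s]$ of a bridge $w$ is denoted by $w_\eps$. Let $X_\eps$ be the type in context $\Br\Gamma$ with elements $X(S,\gamma_\eps)$, and let $e_\eps:\Br X\to X_\eps$ be the map $w\mapsto w_\eps$. We put:
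\begin{eqnarray}
X^*(x_0,x_1) &=& \{w:\Br X \mid w_0=x_0,\ w_1=x_1\}\\
\Fib_\eps(x) &=& \{w:\Br X \mid w_\eps=x\}
\end{eqnarray}
Weakening by $s$ gives the constant bridge $\cst(x)$ at $x$.
\end{definition}

The relation $X^*$ is the binary parametricity relation of $X$. The operation $\Br$ is a reindexing, so it acts on terms and commutes with dependent sums, disjoint unions and subtypes. Applied to function application, it gives $u\cdot b:\Br X$ for $u:\Br(B\to X)$ and $b:\Br B$. The following rule for functions is well known \cite{bcm,ch21,acks}.

\begin{lemma}
\label{lemFunctions}
The map sending $u$ to its two ends and to $b\mapsto u\cdot b$ is an isomorphism from $\Br(B\to X)$ to:
\begin{eqnarray}
(u_0:B_0\to X_0)\times(u_1:B_1\to X_1)\times\big((b:\Br B)\to X^*(u_0\,b_0,u_1\,b_1)\big)
\end{eqnarray}
\end{lemma}
\begin{proof}
At stage $S$, such a $u$ is a natural family of functions indexed by the $\beta:S+s\to T$. The $\beta$ with $\beta(s)=\eps$ give $u_\eps$. If $\beta(s)$ is a name $t$, then $\beta$ amounts to a substitution $S\to T\setminus t$, so these $\beta$ give a map $\Br B\to\Br X$. The remaining naturality conditions, for substitutions replacing $t$ by a constant, say that this map lies over $u_0$ and $u_1$.
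\end{proof}

\subsection{Kan types}

\begin{definition}
A \emph{tube} in a type $Y$ over $\delta\in\Delta(S)$ consists of a subset $N$ of $S$ and elements of $Y(S\setminus n,\delta[b/n])$, for $n\in N$ and $b=0,1$, which agree on their common faces. A \emph{tube structure} gives each tube a filler in $Y(S,\delta)$, commuting with the substitutions which send $N$ to names.

A type $X$ is \emph{Kan} if $\Fib_0$ and $\Fib_1$ have tube structures, in the contexts $\Br\Gamma.X_0$ and $\Br\Gamma.X_1$.
\end{definition}

A tube in $\Fib_\eps$ is an open box in direction $s$, so this is the uniform Kan condition of \cite{bch14,bch19}. We use the following results from these papers and from \cite{swanId}.
\begin{itemize}
\item Kan types are closed under the dependent sums and products of cubical sets.
\item For $X$ Kan, the type $X^*(x,y)$ over a constant bridge of $\Gamma$ is Kan. There is also a Kan identity type $\Id(x,y)$, with an eliminator for Kan families which computes strictly on $\refl$.
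\item Each universe of the metatheory gives a univalent universe. It classifies the small types with a Kan structure, naturally in the context.
\end{itemize}

It is convenient to fill more shapes than tubes. A \emph{cofibration} at stage $S$ is a decidable set $\varphi$ of substitutions out of $S$ such that $\alpha\in\varphi$ implies $\alpha\beta\in\varphi$. Cofibrations form a cubical set $\Phi$ of propositions, closed under finite disjunctions and dependent conjunctions. A subtype $\partial Z$ of $Z$ is \emph{decidable} if it is so at each stage. Then $z\in\partial Z$ is a cofibration, and $\Br\partial Z$ is a decidable subtype of $\Br Z$.

\begin{definition}
An \emph{extension structure} on $Y$ is an operation of the internal language which takes $\varphi:\Phi$ and an element $u$ of $Y$ defined when $\varphi$ holds, and returns an element of $Y$ equal to $u$ when $\varphi$ holds.
\end{definition}

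\begin{lemma}
\label{lemTubes}
A type has a tube structure if and only if it has an extension structure. So $X$ is Kan if and only if $\Fib_0$ and $\Fib_1$ have extension structures.
\end{lemma}

This is essentially known (compare \cite{swanId}), and we check it in the Appendix. Note that a dependent sum of types with extension structures has one too.

\subsection{The Boolean interval}

\begin{definition}
Let $\J(S)$ be the free Boolean algebra on $S$, with restriction by substitution. A \emph{homotopy} $x\sim y$ in $X$ is a function $p:\J\to X$ with $p(0)=x$ and $p(1)=y$. An \emph{equivalence} is a map with a two-sided inverse up to homotopy. A type is \emph{contractible} if it has an element homotopic to all its elements.

A family $E$ over $X$ is a \emph{fibration} if it has a composition operation. This operation takes $p:\J\to X$, a cofibration $\varphi$, a section $u:(j:\J)\to E(p\,j)$ defined when $\varphi$ holds, and an element of $E(p\,0)$ equal to $u(0)$ when $\varphi$ holds. It returns an element of $E(p\,1)$ equal to $u(1)$ when $\varphi$ holds. A type is \emph{fibrant} if it is a fibration over the unit type.
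\end{definition}

In this definition the context is only a parameter. We never ask for composition along a homotopy in $\Gamma$.

The interval $\J$ has connections $\wedge,\vee$ and a reversal $\neg$. Its endpoints are distinct, and $j=0$ and $j=1$ are cofibrations because each $\J(S)$ is finite. So the constructions of Orton and Pitts \cite[Section 5]{op} on dependent sums, products, paths and identity types apply, in any context. This gives the first of three standard facts.

\begin{itemize}
\item[(H1)] Fibrations are closed under reindexing, dependent sums, dependent products and types of homotopies. Homotopies satisfy path induction and function extensionality. So the arguments of \cite{hottbook} which use only these rules apply to fibrant types and to fibrations over them. In particular, among such types:
\begin{itemize}
\item Equivalences satisfy two out of three, and have contractible homotopy fibers.
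\item The projection from a fibration is an equivalence if and only if the fibers are contractible.
\item A map of fibrations lying over an equivalence is an equivalence on total types if and only if it is one on each fiber.
\end{itemize}
\item[(H2)] Let $E$ be a fibration over $Y$, and $Z$ any type with a decidable subtype $\partial Z$. For $v:Z\to Y$ and $u':(z:\partial Z)\to E(v\,z)$, consider the sections $(z:Z)\to E(v\,z)$ extending $u'$. They form a fibration over the pairs $(v,u')$. Indeed we can compose pointwise, with the cofibration $\varphi\vee(z\in\partial Z)$. In particular $Z\to X$ is fibrant when $X$ is.
\item[(H3)] A fibrant type is contractible if and only if it has an extension structure. In one direction, we compose from the center along the contraction. In the other, we extend along the false cofibration to get a center, and along $(j=0)\vee(j=1)$ to get homotopies.
\end{itemize}

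\begin{lemma}
\label{lemKanFibration}
A Kan type $E$ in context $\Gamma.X$ is a fibration over $X$. In particular Kan types are fibrant.
\end{lemma}
\begin{proof}
Assume given a composition problem $(p,\varphi,u,u_0)$ at stage $S$. Weaken it to $S+s$ and evaluate $p$ and $u$ at $s\in\J(S+s)$. We get a bridge in $\Gamma.X$, and an element of $\Fib_0(u_0)$ over it defined on $\varphi$. Extend this element by Lemma \ref{lemTubes}, and take its end at $1$.
\end{proof}

Some of the types we need are not fibrant, so we also use a weaker notion of equivalence.

\begin{definition}
A map $\pi:Z'\to Z$ is a \emph{weak equivalence} if precomposition $(Z\to X)\to(Z'\to X)$ is an equivalence for every fibrant $X$.
\end{definition}

Weak equivalences satisfy two out of three. Every equivalence is one. A weak equivalence between fibrant types is an equivalence, as we see by taking $X=Z'$ and then $X=Z$.

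\begin{lemma}
\label{lemSections}
Let $\pi:Z'\to Z$ be a weak equivalence, $E$ a fibration over a fibrant type $Y$, and $v:Z\to Y$. Then precomposition with $\pi$ is an equivalence:
\begin{eqnarray}
\big((z:Z)\to E(v\,z)\big) &\to& \big((z:Z')\to E(v\,(\pi\,z))\big)
\end{eqnarray}
\end{lemma}
\begin{proof}
By (H2) both sides are fibrations in $v$, or in $v\circ\pi$, with total types $Z\to\Sigma_YE$ and $Z'\to\Sigma_YE$. Precomposition is an equivalence on the bases and on the total types. We conclude by (H1).
\end{proof}

\subsection{Bridges in a fibrant type}

The next lemma is where the two kinds of lines interact. Its analogue in \cite{ch21} is immediate, because there the parameter of a homotopy cannot depend on the name of a bridge. Here it can, and the proof uses the absence of diagonals.

\begin{lemma}
\label{lemBridges}
Let $X$ be fibrant in context $\Gamma$. Then in context $\Br\Gamma$ the family $X^*$ is a fibration over $X_0\times X_1$. Hence $\Fib_\eps$ is a fibration over $X_\eps$, and $\Br X$ is fibrant.
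\end{lemma}
\begin{proof}
We proceed in three steps.

\emph{Each $X^*(x_0,x_1)$ is fibrant.} At stage $S$, assume given $\varphi$, a homotopy $u$ in $X^*(x_0,x_1)$ defined on $\varphi$, and a bridge $w$ in this type equal to $u(0)$ on $\varphi$. So for $\alpha:S\to T$ in $\varphi$ and $j\in\J(T)$ we have a bridge $u(\alpha,j)$ from $x_0\alpha$ to $x_1\alpha$. We define a homotopy $\bar u$ in $X$ at stage $S+s$, on the cofibration:
\begin{eqnarray}
\bar\varphi &=& \varphi\vee(s=0)\vee(s=1)
\end{eqnarray}
Let $\beta:S+s\to T$ be in $\bar\varphi$, let $\beta'$ be its restriction to $S$, and let $j\in\J(T)$. We put:
\begin{eqnarray}
\bar u(\beta,j) &=& \left\{\begin{array}{ll}
x_\eps\beta' & \mbox{if } \beta(s)=\eps\\
u(\beta',j[0/t])[t/s] & \mbox{if } \beta(s) \mbox{ is a name } t
\end{array}\right.
\end{eqnarray}
In the second case $\beta'$ lands in $T\setminus t$ and belongs to $\varphi$, so the formula makes sense.

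We check that $\bar u(\beta,j)\delta=\bar u(\beta\delta,j\delta)$ for $\delta:T\to T'$. This is clear in the first case. In the second case, if $\delta(t)=\eps$ then both sides are $x_\eps\beta'\delta$. If $\delta(t)$ is a name $t'$, then no other name is sent to $t'$. So $(j[0/t])\delta=(j\delta)[0/t']$, and we use the naturality of $u$.

Now $\bar u(0)=w$ on $\bar\varphi$, so we can compose in $X$ from $w$ along $\bar u$. The result has ends $x_0$ and $x_1$, equals $u(1)$ on $\varphi$, and is natural in $S$.

\emph{There is a transport.} Let $p=(p_0,p_1)$ be a homotopy in $X_0\times X_1$ and let $w:X^*(p\,0)$. At stage $S+s$ we compose from $w$, along $p_0$ on $s=0$ and along $p_1$ on $s=1$. This defines:
\begin{eqnarray}
\tr(p,w) &:& X^*(p\,1)
\end{eqnarray}
Assume $p$ is constant, and let $i\in\J(S)$. Add to this composition problem the constant homotopy at $w$ on $i=0$. The result has the same ends as $w$. It is $w$ for $i=0$ and $\tr(p,w)$ for $i=1$. So it is a homotopy $\rho(w):w\sim\tr(p,w)$ in $X^*(p\,0)$.

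\emph{Composition.} We argue internally, as in \cite{chm,cms}. Let $(p,\varphi,u,u_0)$ be a composition problem for $X^*$. On $\varphi$ we have a homotopy in $X^*(p\,1)$:
\begin{eqnarray}
i &\mapsto& \tr(\lambda j.\,p(i\vee j),\,u\,i)
\end{eqnarray}
It starts at $\tr(p,u_0)$, which is defined everywhere. Using the first step, we compose from $\tr(p,u_0)$ along this homotopy, and then along the reverse of $\rho(u\,1)$. The result equals $u(1)$ on $\varphi$.

The last sentence of the lemma follows by taking dependent sums.
\end{proof}

\subsection{Characterization of Kan types}

\begin{definition}
A type $X$ is \emph{pre-Kan} if $e_0:\Br X\to X_0$ and $e_1:\Br X\to X_1$ are weak equivalences.
\end{definition}

\begin{theorem}
\label{thmKan}
For any type $X$, each of the following structures can be constructed from each of the others.
\begin{enumerate}
\item $X$ is Kan.
\item $X$ is fibrant and pre-Kan.
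\item $X$ is fibrant and $X^*$ is a one-to-one correspondence. This means that $(x_1:X_1)\times X^*(x_0,x_1)$ is contractible for all $x_0$, and symmetrically.
\end{enumerate}
\end{theorem}
\begin{proof}
In all three cases $X$ is fibrant, using Lemma \ref{lemKanFibration} in the first. By Lemma \ref{lemBridges}, the map $e_\eps$ is then the projection from the fibration $\Fib_\eps$ over a fibrant type. By (H1) it is a weak equivalence if and only if the types $\Fib_\eps(x)$ are contractible. So the second and third conditions correspond. By (H3) and Lemma \ref{lemTubes}, so do the third and the first.
\end{proof}

\begin{lemma}
\label{lemInvariance}
If $X\to Y$ is an equivalence, then $X$ is pre-Kan if and only if $Y$ is. In particular contractible types are pre-Kan.
\end{lemma}
\begin{proof}
A homotopy $X\times\J\to Y$ induces a homotopy $\Br X\times\J\to\Br Y$, through $\cst:\J\to\Br\J$. So $\Br$ preserves equivalences. We conclude by two out of three, since $e_\eps$ is natural and the unit type is pre-Kan.
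\end{proof}

Finally we compare homotopies with the identity types of the model. We write $p_*$ for transport along $p:\Id(x,y)$, and $\apd_h(p)$ for the action of a dependent function $h$ on $p$.

\begin{lemma}
\label{lemId}
Let $X$ be Kan.
\begin{enumerate}
\item There is an equivalence $p\mapsto\check p$ from $x\sim y$ to $\Id(x,y)$. It sends the constant homotopy to an element homotopic to $\refl$.
\item Let $E$ be a Kan family over $X$ and $p:x\sim y$. There are equivalences $\theta_p$ from the dependent homotopies between $a$ and $b$ over $p$ to $\Id(\check p_*a,b)$. For every section $h$ of $E$ we have $\theta_p(h\circ p)\sim\apd_h(\check p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The eliminator of $\Id$ sends an element of $\Id(x,y)$ to a bridge $w$ from $x$ to $y$ over a constant bridge of the context. Both $\cst(x)$ and $w$ belong to $\Fib_0(x)$, which has an extension structure. So they are homotopic, and applying $e_1$ gives $x\sim y$.

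We apply this to the Kan type $(y:X)\times\Id(x,y)$, all of whose elements are identified with $(x,\refl)$. We find that it is contractible in our sense. The family $\Id(x,-)$ is a fibration by Lemma \ref{lemKanFibration}, so we can define $\check p$ by composing from $\refl$ along $p$. The first claim is then the characterization of identity systems \cite[Theorem 5.8.2]{hottbook}.

The second claim, as a type depending on $y$ and $p$, is a fibration. So we can assume that $p$ is constant, and then replace $\check p$ by $\refl$. In this case it is the first claim for $E(x)$.
\end{proof}

\section{Free extensions}
\label{secFree}

In this section we fix a context $\Gamma$, a type $M$, a type $K$, and for $k:K$ a type $Z_k$ with a decidable subtype $\partial Z_k$. We call the inclusions $\partial Z_k\subset Z_k$ the \emph{generators}. Nothing is assumed to be Kan or fibrant.

\subsection{Construction}

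We want the type $W$ freely generated by:
\begin{eqnarray}
\inc &:& M\to W\\
\ext &:& (k:K)\to(\partial Z_k\to W)\to Z_k\to W
\end{eqnarray}
subject to $\ext(k,u,z)=u(z)$ for $z\in\partial Z_k$. This is a W-type with reductions \cite{swanW}. We recall its construction, following \cite{chm}, because we need to look inside it.

The \emph{trees} over $\gamma\in\Gamma(S)$ are defined inductively.
\begin{itemize}
\item For $m\in M(S,\gamma)$ we have a tree $\inc(m)$.
\item Let $k\in K(S,\gamma)$, and let $z\in Z_k(S,\gamma)$ be outside $\partial Z_k$. Assume given a tree $u(\alpha,z')$ over $\gamma\alpha$ for each $\alpha:S\to T$ and each $z'\in\partial Z_{k\alpha}(T,\gamma\alpha)$. Then we have a tree $\ext(k,u,z)$.
\end{itemize}
We put $(u\alpha)(\beta,z')=u(\alpha\beta,z')$, and restrict trees by:
\begin{eqnarray}
\inc(m)\alpha &=& \inc(m\alpha)\\
\ext(k,u,z)\alpha &=& \left\{\begin{array}{ll}
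u(\alpha,z\alpha) & \mbox{if } z\alpha\in\partial Z_{k\alpha}\\
\ext(k\alpha,u\alpha,z\alpha) & \mbox{otherwise}
\end{array}\right.
\end{eqnarray}
Let $W(S,\gamma)$ consist of the trees in which $u(\alpha,z')\beta=u(\alpha\beta,z'\beta)$ at every node. These trees are closed under restriction, and this equation makes restriction functorial on them. For $z\in\partial Z_k$ we define $\ext(k,u,z)$ as $u(\mathrm{id},z)$.

A tree mentions only elements of $M$, $K$ and $Z$, and never the cube $\gamma$. So $W$ commutes strictly with maps of contexts, and it is small when the data are.

\subsection{Induction on elements and on bridges}

\begin{definition}
An \emph{operator} for a family $E$ over $W$ takes $k:K$, a map $u:\partial Z_k\to W$, a section $u':(z:\partial Z_k)\to E(u\,z)$ and $z:Z_k$. It returns:
\begin{eqnarray}
\op(k,u,u',z) &:& E(\ext(k,u,z))
\end{eqnarray}
which must equal $u'(z)$ when $z\in\partial Z_k$.

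An \emph{operator} for a family $E$ over $\Br W$, in context $\Br\Gamma$, takes $k:\Br K$, a bridge $u:\Br(\partial Z\to W)_k$, a section $u':(z:\Br\partial Z_k)\to E(u\cdot z)$ and $z:\Br Z_k$. It returns an element of $E(\Br\ext(k,u,z))$, which must equal $u'(z)$ when $z\in\Br\partial Z_k$.
\end{definition}

\begin{lemma}
\label{lemInduction}
\begin{enumerate}
\item Let $E$ be a family over $W$ with an operator, and let $l:(m:M)\to E(\inc\,m)$. Then $E$ has a section $h$ such that:
\begin{eqnarray}
h(\inc\,m) &=& l(m)\\
h(\ext(k,u,z)) &=& \op(k,u,h\circ u,z)
\end{eqnarray}
\item Let $E$ be a family over $\Br W$ with an operator and a section over $\Br M$. Then $E$ has a section.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part we define the graph of $h$ inductively. The tree $\inc(m)$ is related to $l(m)$. The tree $\ext(k,u,z)$ is related to $\op(k,u,u',z)$ whenever $u'$ is natural and each $u(\alpha,z')$ is related to $u'(\alpha,z')$.

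By induction a tree is related to at most one element. The relation is stable under restriction along any $\alpha$. Indeed if $z\alpha\in\partial Z_{k\alpha}$ then the two sides restrict to $u(\alpha,z\alpha)$ and $u'(\alpha,z\alpha)$, and otherwise the same clause applies to the restricted data. Finally every tree is related to some element, by induction: the values at its subtrees form a family $u'$, which is natural by the two previous facts.

For the second part, an element of $\Br W$ at stage $S$ is a tree at stage $S+s$. If it is $\ext(k,u,z)$, then $k$, $u$ and $z$ are bridges at stage $S$. The values of the function $z'\mapsto u\cdot z'$ are the subtrees $u(\alpha+s,z')$. The tree reduces along $\alpha+s$ exactly when the restriction of $z$ belongs to $\Br\partial Z$. So the same argument applies, using only substitutions of the form $\alpha+s$.
\end{proof}

\subsection{Free fibrant extensions}

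\begin{definition}
The \emph{boxes} are the generators indexed by $\varphi:\Phi$, with $Z_\varphi=\J$ and:
\begin{eqnarray}
\partial Z_\varphi &=& \{j:\J\mid\varphi\vee(j=0)\}
\end{eqnarray}
The \emph{free fibrant extension} of $M$ by a family of generators is the type $W$ built from these generators together with the boxes.
\end{definition}

\begin{lemma}
\label{lemBoxes}
\begin{enumerate}
\item A free fibrant extension $W$ is fibrant, and every fibration over $W$ has an operator for the boxes.
\item The type $\Phi$ is Kan, and $Z_\varphi$ and $\partial Z_\varphi$ are pre-Kan.
\end{enumerate}
\end{lemma}
\begin{proof}
A composition problem in $W$ is a map $u:\partial Z_\varphi\to W$, and it is solved by $\ext(\varphi,u,1)$. To define $\op(\varphi,u,u',j)$ in a fibration, we compose over $i\mapsto\ext(\varphi,u,j\wedge i)$. We start from $u'(0)$, and follow $i\mapsto u'(j\wedge i)$ on the cofibration $\varphi\vee(j=0)$.

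A cofibration $\chi$ defined on $\varphi$ extends to $\varphi\wedge\chi$, so $\Phi$ has an extension structure. An open box is a partial element, so $\Phi$ is Kan. Both $Z_\varphi$ and $\partial Z_\varphi$ are contracted to $0$ by $j\mapsto j\wedge i$, so they are pre-Kan by Lemma \ref{lemInvariance}.
\end{proof}

\section{Constructing higher inductive types}
\label{secHIT}

\subsection{Free fibrant extensions are Kan}

We first state Lemma \ref{lemSections} relative to a boundary.

\begin{lemma}
\label{lemRelative}
Let $\pi:Z'\to Z$ send a decidable subtype $\partial Z'$ into a decidable subtype $\partial Z$. Assume that $\pi$ and its restriction $\partial Z'\to\partial Z$ are weak equivalences. Let $E$ be a fibration over a fibrant type $Y$, let $v:Z\to Y$, and assume given:
\begin{eqnarray}
g' &:& (z:Z')\to E(v\,(\pi\,z))\\
u' &:& (z:\partial Z)\to E(v\,z)\\
H &:& (z:\partial Z')\to g'(z)\sim u'(\pi\,z)
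\end{eqnarray}
Then there is an extension structure on the type of pairs $(g,G)$, where $g:(z:Z)\to E(v\,z)$ extends $u'$ and $G:(z:Z')\to g'(z)\sim g(\pi\,z)$ extends $H$.
\end{lemma}
\begin{proof}
Let $Q$ be the type of all pairs $(g,G)$, without boundary condition, and $\partial Q$ the type of all pairs $(u',H)$. They are homotopy fibers of the equivalences given by Lemma \ref{lemSections}, so they are contractible. By two uses of (H2), the type in the statement is a fibration over $\partial Q$, and its total type is $Q$. So its fibers are contractible by (H1), and we conclude by (H3).
\end{proof}

\begin{theorem}
\label{thmFree}
Assume that $K$ is Kan, that $M$ is pre-Kan, and that $Z_k$ and $\partial Z_k$ are pre-Kan in context $\Gamma.K$. Then the free fibrant extension $W$ is Kan.
\end{theorem}
\begin{proof}
The boxes satisfy the same hypotheses by Lemma \ref{lemBoxes}, and a disjoint union of two Kan types is Kan because $\Br$ commutes with it. So from now on $K$ includes the boxes.

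We work in context $\Br\Gamma$. The type $W$ is fibrant, so by Lemma \ref{lemBridges} we have a fibration over $W_0$:
\begin{eqnarray}
E(x) &=& \{w:\Br W\mid w_0=x\}
\end{eqnarray}
By Theorem \ref{thmKan} and symmetry, it is enough to show that each $E(x)$ is contractible. We will build centers by induction on $W_0$, and contractions by induction on $\Br W$.

\emph{Lifting the arguments of a constructor.} Fix $k_0:K_0$, a map $u_0:\partial Z_{k_0}\to W_0$ and a section $u':(z:\partial Z_{k_0})\to E(u_0\,z)$. Let $\Lift(k_0,u_0,u')$ be the type of triples $(k,u,H)$ where:
\begin{itemize}
\item $k:\Br K$ has end $k_0$ at $0$.
\item $u:\Br(\partial Z\to W)_k$ has end $u_0$ at $0$.
\item $H$ gives for each $z:\Br\partial Z_k$ a homotopy $u\cdot z\sim u'(z_0)$ in $E(u_0\,z_0)$.
\end{itemize}
We claim that this type has an extension structure. The type of the $k$ has one because $K$ is Kan. Now fix $k$. By Lemma \ref{lemFunctions}, the type of the $u$ is isomorphic to:
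\begin{eqnarray}
(u_1:\partial Z_{k_1}\to W_1)\times\big((z:\Br\partial Z_k)\to W^*(u_0\,z_0,u_1\,z_1)\big) \label{eqU}
\end{eqnarray}
On the other hand the type $(z:\Br\partial Z_k)\to E(u_0\,z_0)$ is isomorphic to:
\begin{eqnarray}
(y:\Br\partial Z_k\to W_1)\times\big((z:\Br\partial Z_k)\to W^*(u_0\,z_0,y\,z)\big) \label{eqV}
\end{eqnarray}
Both are total types of fibrations, by Lemma \ref{lemBridges} and (H2). The map from (\ref{eqU}) to (\ref{eqV}) sending $u$ to $z\mapsto u\cdot z$ is the identity on fibers. It lies over precomposition with the weak equivalence $e_1:\Br\partial Z_k\to\partial Z_{k_1}$. So it is an equivalence. The pairs $(u,H)$ form one of its homotopy fibers, so they have an extension structure by (H1) and (H3). This proves the claim.

\emph{Lifting the result of a constructor.} Let $d=(k,u,H)$ be in $\Lift(k_0,u_0,u')$. We apply Lemma \ref{lemRelative} to $u'$, $H$ and:
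\begin{eqnarray}
\pi &=& e_0:\Br Z_k\to Z_{k_0}\\
v &=& \ext(k_0,u_0,-)\\
g' &=& \Br\ext(k,u,-)
\end{eqnarray}
This is allowed because $e_0$ commutes with $\ext$, and $g'(z)=u\cdot z$ for $z\in\Br\partial Z_k$. We get a type $\Sol(d)$ of pairs $(g,G)$, with an extension structure. The type of the first component:
\begin{eqnarray}
g &:& (z:Z_{k_0})\to E(\ext(k_0,u_0,z))
\end{eqnarray}
does not depend on $d$, and $g$ always extends $u'$.

\emph{The centers.} Extending along the false cofibration gives $d^\circ:\Lift(k_0,u_0,u')$ and $(g^\circ,G^\circ):\Sol(d^\circ)$, as functions of $(k_0,u_0,u')$. So $g^\circ$ is an operator for $E$.

Next we apply Lemma \ref{lemRelative} with empty boundaries to $e_0:\Br M\to M_0$, with $v=\inc$ and $g'=\Br\inc$. We get $l:(m:M_0)\to E(\inc\,m)$ and homotopies:
\begin{eqnarray}
\Br\inc(m) &\sim& l(m_0) \label{eqBase}
\end{eqnarray}
in $E(\inc\,m_0)$, for $m:\Br M$. The first part of Lemma \ref{lemInduction}, applied to $W_0$, gives a section $\sigma$ of $E$ extending $l$ and such that:
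\begin{eqnarray}
\sigma(\ext(k_0,u_0,z)) &=& g^\circ(z) \label{eqSigma}
\end{eqnarray}
where $g^\circ$ is taken at $(k_0,u_0,\sigma\circ u_0)$.

\emph{The contractions.} For $w:\Br W$, let $E'(w)$ be the type of homotopies $w\sim\sigma(w_0)$ in $E(w_0)$. We need a section of $E'$. We have one over $\Br M$ by (\ref{eqBase}). By the second part of Lemma \ref{lemInduction}, it remains to give an operator.

Its input consists of $k$, $u$ and a section $H:(z:\Br\partial Z_k)\to E'(u\cdot z)$. This is exactly an element $d=(k,u,H)$ of $\Lift(k_0,u_0,\sigma\circ u_0)$. By (\ref{eqSigma}) we have to give, for $z:\Br Z_k$, a homotopy:
\begin{eqnarray}
\Br\ext(k,u,z) &\sim& g^\circ(z_0) \label{eqGoal}
\end{eqnarray}
equal to $H(z)$ when $z\in\Br\partial Z_k$.

The extension structure on $\Lift$ gives a homotopy $i\mapsto d^i$ from $d^\circ$ to $d$. Extending along $i=0$ gives $(g^i,G^i):\Sol(d^i)$ with $(g^0,G^0)=(g^\circ,G^\circ)$. In particular $G^1(z)$ is a homotopy from $\Br\ext(k,u,z)$ to $g^1(z_0)$, equal to $H(z)$ on the boundary. The homotopy $i\mapsto g^{\neg i}(z_0)$ goes from $g^1(z_0)$ to $g^\circ(z_0)$. It is constant when $z\in\Br\partial Z_k$, because all the $g^i$ extend $\sigma\circ u_0$. So we can compose from $G^1(z)$ over this homotopy, in the fibration $y\mapsto(\Br\ext(k,u,z)\sim y)$, keeping the constant value $H(z)$ on the cofibration $z\in\Br\partial Z_k$. This gives (\ref{eqGoal}).
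\end{proof}

\subsection{Mapping cylinders}

Path constructors come from mapping cylinders along $\J$. Let $f:C\to A$ and $g:C\to B$. The type $\Cyl(f,g)$ has the elements $\inl(a)$, $\inr(b)$, and $\push(c,j)$ for $j\neq0,1$. We set:
\begin{eqnarray}
\push(c,0) &=& \inl(f\,c)\\
\push(c,1) &=& \inr(g\,c)
\end{eqnarray}
which also determines the restrictions. No quotient is needed, since equality in $\J(S)$ is decidable. A section over $\Cyl(f,g)$ is given by sections over $A$, $B$ and $C\times\J$ which respect these two equations. The image of $\inr$ is a decidable subtype isomorphic to $B$.

\begin{lemma}
\label{lemCylinder}
If $A$, $B$ and $C$ are pre-Kan, then so is $\Cyl(f,g)$.
\end{lemma}
\begin{proof}
The type $\Br\Cyl(f,g)$ is the cylinder of $\Br f$ and $\Br g$ formed with $\Br\J$ in place of $\J$. So $\cst:\J\to\Br\J$ induces a map:
\begin{eqnarray}
\Cyl(\Br f,\Br g) &\to& \Br\Cyl(f,g) \label{eqCyl}
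\end{eqnarray}
It has a retraction induced by $e_0:\Br\J\to\J$. The other composite is homotopic to the identity by the formula:
\begin{eqnarray}
(j,i) &\mapsto& (\cst(j_0)\wedge\neg\cst(i))\vee(j\wedge\cst(i))
\end{eqnarray}
which is constant for $j=0$ and for $j=1$. So (\ref{eqCyl}) is an equivalence.

It remains to see that its composite with $e_\eps$ is a weak equivalence. This composite is induced by the maps $e_\eps$ of $A$, $B$ and $C$. For $X$ fibrant, the type $\Cyl(f_\eps,g_\eps)\to X$ is isomorphic to:
\begin{eqnarray}
(l:A_\eps\to X)\times(r:B_\eps\to X)\times\big((c:C_\eps)\to l(f_\eps\,c)\sim r(g_\eps\,c)\big)
\end{eqnarray}
and similarly for $\Cyl(\Br f,\Br g)$. Precomposition is an equivalence on the first two components by hypothesis, and on the third by Lemma \ref{lemSections}. We conclude by (H1).
\end{proof}

\subsection{Main theorem and applications}

We now state our main result in the language of the BCH model. Its second type former is the higher inductive type from which Rijke, Shulman and Spitters build localizations \cite[Section 2.2]{rss}.

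\begin{theorem}
\label{thmMain}
The BCH model has the following higher inductive types.
\begin{enumerate}
\item For Kan types $A$, $B$, $C$ and maps $f:C\to A$, $g:C\to B$, a Kan type $D$ with constructors:
\begin{eqnarray}
\inl &:& A\to D\\
\inr &:& B\to D\\
\glue &:& (c:C)\to\Id(\inl(f\,c),\inr(g\,c))
\end{eqnarray}
\item For Kan types $A$ and $K$, Kan families $B$ and $C$ over $K$, and maps $F_k:B_k\to C_k$, a Kan type $N$ with constructors:
\begin{eqnarray}
\eta &:& A\to N\\
\node &:& (k:K)\to(B_k\to N)\to C_k\to N\\
\edge &:& (k:K)\to(u:B_k\to N)\to(b:B_k)\nonumber\\
&&\to\Id(\node(k,u,F_k\,b),u\,b)
\end{eqnarray}
\end{enumerate}
Both have dependent eliminators into all Kan families. These compute strictly on the point constructors, and up to $\Id$ on the path constructors. The types, their Kan structures, their constructors and their eliminators commute strictly with substitution. Every universe is closed under both type formers.
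\end{theorem}
\begin{proof}
Kan types are pre-Kan by Theorem \ref{thmKan}.

Let $D$ be the free fibrant extension of $\Cyl(f,g)$, with no generator except the boxes. It is Kan by Lemma \ref{lemCylinder} and Theorem \ref{thmFree}. We leave $\inc$ implicit. Let $p_c$ be the homotopy $\push(c,-)$ in $D$, and put $\glue(c)=\check p_c$.

Let $E$ be a Kan family over $D$, with sections $l$ over $A$ and $r$ over $B$, and with:
\begin{eqnarray}
q &:& (c:C)\to\Id(\glue(c)_*\,l(f\,c),r(g\,c))
\end{eqnarray}
By Lemma \ref{lemId}, the term $\theta_{p_c}^{-1}(q\,c)$ is a dependent homotopy over $p_c$. Together with $l$ and $r$ it gives a section over $\Cyl(f,g)$. By Lemmas \ref{lemKanFibration} and \ref{lemBoxes}, the family $E$ has an operator for the boxes. So Lemma \ref{lemInduction} gives a section $h$ with $h\circ\inl=l$, $h\circ\inr=r$ and $h\circ p_c=\theta_{p_c}^{-1}(q\,c)$. Then:
\begin{eqnarray}
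\apd_h(\glue\,c)\ \sim\ \theta_{p_c}(h\circ p_c)\ \sim\ q(c) \label{eqBeta}
\end{eqnarray}
and Lemma \ref{lemId} turns this homotopy into an element of the identity type.

For the second type former, put $Z_k=\Cyl(F_k,\mathrm{id})$ and let $\partial Z_k$ be the image of $\inr$, identified with $B_k$. Let $N$ be the free fibrant extension of $A$ by these generators. It is Kan by Lemma \ref{lemCylinder} and Theorem \ref{thmFree}. We put $\eta=\inc$ and $\node(k,u,c)=\ext(k,u,\inl\,c)$. The homotopy:
\begin{eqnarray}
p(j) &=& \ext(k,u,\push(b,j))
\end{eqnarray}
goes from $\node(k,u,F_k\,b)$ to $u(b)$, and we put $\edge(k,u,b)=\check p$.

Let $E$ be a Kan family over $N$. The methods of the eliminator are a section $l$ over $A$ and, for each $k$, $u$ and $u':(b:B_k)\to E(u\,b)$, two terms:
\begin{eqnarray}
m &:& (c:C_k)\to E(\node(k,u,c))\\
q &:& (b:B_k)\to\Id(\edge(k,u,b)_*\,m(F_k\,b),u'\,b)
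\end{eqnarray}
We define $\op(k,u,u',-)$ on the cylinder $Z_k$. It is $m$ on $C_k$, it is $u'$ on $B_k$, and it is $\theta_p^{-1}(q\,b)$ on $\push(b,-)$. With the operator for the boxes, Lemma \ref{lemInduction} gives a section $h$ computing strictly on $\eta$ and $\node$. The rule for $\edge$ follows as in (\ref{eqBeta}).

All of this commutes with substitution by Remark \ref{remNatural}, and $D$ and $N$ are small when their parameters are. A universe classifies small Kan types naturally in the context, so it is closed under both operations.
\end{proof}

\begin{example}
Pushouts give suspensions, spheres, joins, smash products, coequalizers and cell complexes \cite[Chapter 6]{hottbook}. Since the universes are univalent and closed under pushouts, we can define a family of types by recursion into a universe. For instance we can iterate suspension to get the spheres as a family indexed by the natural numbers.
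\end{example}

\begin{example}
Take fo $F$ the base point $1\to X$ of a pointed type, and $A=1$. Then $N$ is the James construction on $X$ \cite{brunerie}.
\end{example}

\begin{example}
A type $X$ is $F$-local if each map $(C_k\to X)\to(B_k\to X)$ is an equivalence. It is proved in \cite[Section 2.2]{rss} that the two type formers of Theorem \ref{thmMain} give a reflection onto $F$-local types, for any family $F$ in a universe. So the BCH model has all these localizations. This includes nullifications and $n$-truncations, and therefore set quotients.
\end{example}

\begin{remark}
We can also make path constructors compute strictly. For $X$ Kan, the type $x\sim y$ is fibrant and equivalent to $\Id(x,y)$. So it is Kan by Theorem \ref{thmKan} and Lemma \ref{lemInvariance}, and the same holds for dependent homotopies. If we use these as the path types of the model, the eliminators above satisfy all their computation rules strictly, as in \cite{chm}.
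\end{remark}

\section{Conclusion}

We showed that the cubes of internal parametricity are enough for higher inductive types. With \cite{bch19}, this makes the BCH model a constructive model of univalence with pushouts, truncations, quotients and localizations. The cube category does not need diagonals. An interval with diagonals already exists among the cubical sets, and we can use it to form higher inductive types.

The link between the two is Theorem \ref{thmKan}. Among fibrant cubical types, the Kan ones are those whose parametricity relations are equivalences. This gives a precise sense in which Kan structure comes from the notion of equivalence, as hoped in \cite{moeneclaey}. It describes the Kan types inside the parametric model. It does not present them as a cofree construction, which was the method proposed there.

Our theorem covers the boundaries that can be described by a family of generators. We have not treated higher inductive-inductive types, nor general schemas in which a boundary nests several constructors \cite{ch19,ls}. Our result is also semantic. The proof of Theorem \ref{thmFree} is an algorithm for filling boxes, and it would be interesting to extract from it computation rules for higher observational type theory.

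\section{Appendix: Checking that tubes are enough}

Here we prove Lemma \ref{lemTubes}.

A tube on $N$ is the same thing as an element defined on the cofibration:
\begin{eqnarray}
\partial N &=& \bigvee_{n\in N}(n=0)\vee(n=1) \nonumber
\end{eqnarray}
A substitution $\alpha$ sending $N$ to names carries $\partial N$ to $\partial(N\alpha)$. So an extension structure gives a tube structure.

For the converse we need supports. Every substitution is a face followed by an injective renaming, and an injective renaming has a retraction. So a cofibration is determined by the faces it contains, and $\Phi(S)$ has decidable equality. Let $N(\varphi)$ be the set of names $n$ such that $\varphi$ differs from the weakening of $\varphi[0/n]$. The operations which set a name to $0$ and then weaken are commuting idempotents. So $\varphi$ is the weakening of a cofibration at stage $N(\varphi)$, and we have:
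\begin{itemize}
\item $N(\varphi\alpha)$ consists of names in the image of $N(\varphi)$. In particular $N(\varphi[b/n])$ is smaller than $N(\varphi)$ for $n\in N(\varphi)$.
\item If $\alpha$ sends $N(\varphi)$ to names, then $N(\varphi\alpha)=N(\varphi)\alpha$, and $\varphi\alpha$ is true only if $\varphi$ is.
\end{itemize}

Assume given a tube structure. For $u$ defined on $\varphi$ we define a total element $x(\varphi,u)$, and prove for all $\alpha$ that:
\begin{eqnarray}
x(\varphi,u)\alpha &=& x(\varphi\alpha,u\alpha) \nonumber
\end{eqnarray}
We proceed by induction on the size of $N(\varphi)$.

If $\varphi$ is true, we take $u$ itself. Otherwise consider the elements $x(\varphi[b/n],u[b/n])$ for $n\in N(\varphi)$. They form a tube by the induction hypothesis, and we take its filler. To check the equation in this case there are two possibilities.
\begin{itemize}
\item The substitution $\alpha$ sends $N(\varphi)$ to names. By the induction hypothesis it carries our tube to the tube used for $(\varphi\alpha,u\alpha)$, and it commutes with filling.
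\item It sends some $n\in N(\varphi)$ to a constant $b$. Then it factors through $[b/n]$. The corresponding face of the filler is $x(\varphi[b/n],u[b/n])$, and we apply the induction hypothesis.
\end{itemize}

Finally if $\alpha\in\varphi$ then $\varphi\alpha$ is true, so the equation gives $x(\varphi,u)\alpha=u\alpha$. Hence $x$ is an extension structure.

\end{document}
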